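\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Eb}{\overline{\mathbb{E}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Which global-local shrinkage priors are optimal?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Global-local scale mixtures of Gaussians are usually fitted with a fixed, diffuse prior on the global scale. For sparse normal means, we give a necessary and sufficient condition on the law of the local scales for the resulting posterior to contract at the minimax rate. Polynomial tails qualify exactly when their index is below two, and attain the minimax constant exactly when it is at most one. In particular, the fully Bayesian horseshoe is asymptotically minimax. The Bayesian lasso misses the minimax rate by a power of $n$. With one signal, its contraction radius is $n^{1/4}$ until the signal reaches $3n^{1/6}/\sqrt2$; the radius then jumps to $n^{1/3}$ and grows to $n^{1/2}$.
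\end{abstract}

\section{Introduction}

Continuous shrinkage priors are a popular substitute for point mass mixtures in sparse problems. Most of them give each coordinate a Gaussian law whose variance is the product of a local and a global parameter \cite{PS}. The Bayesian lasso \cite{PC} and the horseshoe \cite{CPS} are the best known examples. In practice the global parameter receives a default prior, and the data are left to determine the amount of shrinkage. Suitable point mass mixtures contract at the minimax rate \cite{CV}, and one would like to know which continuous priors do the same.

Bhattacharya, Dunson, Pati and Pillai \cite[Theorem 4.2]{BDPP} showed that the Bayesian lasso does not. If one of $n$ normal means is much larger than $\sqrt{\log n}$ and the others vanish, its posterior gives vanishing mass to balls of radius $O(\sqrt{\log n})$ around the truth. They conjectured that the loss is really a power of $n$, and that sub-optimality extends to local scales with exponential tails. They also asked about empirical Bayes choices of the global parameter, and about the optimality of the fully Bayesian horseshoe.

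Much is known when the global parameter is a tuning constant. Lower bounds for the Laplace prior appear in \cite{CSV,SL}. Upper bounds for heavy tails appear in \cite{PKV,PSS}, and \cite{GC,Han} give sharp risk asymptotics for posterior means. For a random global parameter, van der Pas, Szab\'o and van der Vaart \cite{PSV} treated the horseshoe with the half-Cauchy prior truncated to $[1/n,1]$. With $q\to\infty$ signals they obtained the squared rate $q\log n$ if $q\ge C\log n$, and $q\log^2n$ otherwise; see \cite{PaC} for extensions. Song \cite{Song} reached the minimax order $q\log(n/q)$ with an $n$-dependent hyperprior and a bound on the size of the signals. His constant approaches the optimal one as the tail index tends to zero.

This paper makes two contributions. First, we characterize the local scale distributions for which the fully Bayesian posterior is rate optimal, and we find the worst-case risk under polynomial tails. For the original horseshoe it is $\{2+o(1)\}q\log(n/q)$, with no truncation and no restriction on the signals. Second, we replace the radius $\sqrt{\log n}$ of \cite{BDPP} by $o(n^{1/4})$, for signals of any size and all local variances with a finite second moment. For the Bayesian lasso we find the exact radius, and show that no data-dependent tuning removes the polynomial loss. This answers the four questions above.

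The upper bounds start from the score of the marginal likelihood, as in \cite{JS,PSV}. Instead of locating the global parameter, we integrate the score against the posterior and apply Stein's identity \cite{Stein}. The lower bounds combine the prior mass method of \cite{Cas,CV} with conditional Gaussian small ball estimates in the spirit of \cite{BDPP}. Castillo and Mismer \cite{CM} discovered a related phenomenon for empirical Bayes spike and slab priors. There a Laplace slab gives an optimal posterior mean but a sub-optimal posterior, while slabs of tail index below two give an optimal posterior.

The results are stated in Sections 3 and 4 and proved in Section 6. Section 5 collects auxiliary lemmas, whose proofs are in the Appendix.

\section{Preliminaries}

We observe $y=\theta_0+\varepsilon$ with $\varepsilon\sim\mathrm N_n(0,I_n)$. The vector $\theta_0$ lies in $\ell_0[q;n]$, the set of vectors with at most $q=q_n\ge1$ non-zero entries. Put
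\[
\ell=\log(en/q),\qquad s_n^2=q\ell .
\]
The minimax rate in the Euclidean norm $\norm\cdot$ is $s_n$. If $q\to\infty$ and $q=o(n)$, the minimax mean squared error is $\{2+o(1)\}s_n^2$ \cite{DJHS}.

A global-local (GL) prior is specified by
\begin{equation}\label{eq:GL}
\theta_j\mid\psi_j,\tau\sim\mathrm N(0,\psi_j\tau),\qquad \psi_j\overset{\rm iid}{\sim} f,\qquad \tau\sim g,
\end{equation}
where $f$ is any probability law on $(0,\infty)$. Equivalently, $\theta_j=\sigma Z_j$, where $\sigma=\sqrt\tau$ has density $\pi$ and the $Z_j$ are independent with density $h(x)=\E\{\psi^{-1/2}\phi(x/\sqrt\psi)\}$. Here $\phi$ is the standard normal density. Write $h_\sigma(x)=h(x/\sigma)/\sigma$ and, for $x>0$,
\[
p(x)=xh(x),\qquad Q(x)=\PP(|Z|>x),\qquad V(x)=x^{-2}\,\E(Z^2;|Z|\le x).
\]
These functions are positive and continuous, and vanish at infinity. Since $h$ decreases, $p\le1/2$ and $p\le 3V/2$.

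Let $\bar\sigma\le\infty$ be the right end point of the support of $\pi$; only values $\sigma\le\bar\sigma$ are considered. Except in Theorem \ref{thm:any}, the laws $f$ and $g$ do not depend on $n$ and satisfy:
\begin{itemize}
\item[(A1)] $\pi(\sigma)\asymp\sigma^{b-1}$ on $(0,1)$, for some $b>0$;
\item[(A2)] $\PP(|Z|\le x)\le Cp(x)$ for $1/\bar\sigma\le x\le1$, $x>0$.
\end{itemize}
The class $\mathcal G$ of \cite{BDPP} consists of the bounded densities $g$ that are bounded away from zero on $(0,1)$. It satisfies (A1) with $b=2$. A half-Cauchy prior on $\sigma$ has $b=1$. Condition (A2) holds for every $f$ if $\bar\sigma<\infty$. Otherwise it holds whenever $h$ is bounded or has a logarithmic or power pole at zero.

Positive constants $c,C$ may change from line to line. They may depend on the prior and on parameters declared fixed, but not on $n$, $q$ or $\theta_0$.

We say that $h$ has \emph{tail index} $a>0$ if it is regularly varying at infinity with index $-1-a$. We then use the following facts \cite[Chapter 1]{BGT}. By Karamata's theorem, $Q\sim2p/a$; moreover $V\sim2p/(2-a)$ if $a<2$, and $V/p\to\infty$ if $a\ge2$. The ratios $p(\lambda x)/p(x)$ and $Q(\lambda x)/Q(x)$ tend to $\lambda^{-a}$ uniformly for $\lambda$ bounded away from zero, and are at most $C\lambda^{-a/2}$ for $\lambda,x\ge1$. Finally $-p'(x)\sim ah(x)$, by the monotone density theorem applied to the convex function $u\mapsto h(\sqrt u)$.

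\section{Posterior concentration of global-local priors}

\subsection{Motivation}

We measure concentration by the maximal posterior risk
\[
\mathcal R_n(q)=\sup_{\theta_0\in\ell_0[q;n]}\E_{\theta_0}\int\norm{\theta-\theta_0}^2\,d\Pi(\theta\mid y).
\]
It bounds the risk of the posterior mean $\hat\theta$. By Markov's inequality, the posterior contracts at radius $M_n\mathcal R_n(q)^{1/2}$ for every $M_n\to\infty$.

A heuristic suggests what to expect. Large signals push $\sigma$ upwards until the prior predicts about $q$ coordinates near the detection threshold $t=\sqrt{2\ell}$, that is, until $np(t/\sigma)\asymp q$. Below the threshold the data hardly correct the prior, so the null coordinates contribute about $nt^2V(t/\sigma)$ to the risk. Optimality should therefore require $V\le Cp$. It turns out that exactly two more conditions are needed.

\subsection{A necessary and sufficient condition}

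Consider the following conditions, each required for some $K\ge1$ and all $1\le x\le x'$:
\[
\text{(T1)}\ \ V(x)\le Kp(x),\qquad
\text{(T2)}\ \ p(x')\le Kp(x),\qquad
\text{(T3)}\ \ Q(x)^K\le Kp(x).
\]

\begin{theorem}\label{thm:iff}
(a) If (T1)--(T3) hold, then $\mathcal R_n(q)\le Cq\log(en/q)$ for all $1\le q\le n$.

(b) If any of (T1)--(T3) fails, then along a subsequence of $n$ there are $q_n=o(n)$, $\theta_0\in\ell_0[q_n;n]$ and $M_n\to\infty$ such that
\[
\E_{\theta_0}\Pi(\norm{\theta-\theta_0}\le M_ns_n\mid y)\to0 .
\]
\end{theorem}

The theorem assumes no regularity of the tail of $f$. A prior with tail index $a$ satisfies (T1)--(T3) if and only if $a<2$. Thus a Student prior is optimal exactly when it has fewer than two degrees of freedom. Tails can also be too heavy: $p(x)\asymp(\log x)^{-2}$ is allowed, but $p(x)\asymp(\log x)^{-1}(\log\log x)^{-2}$ violates (T3).

\subsection{Exact risk under polynomial tails}

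In the optimal range the leading constant can be identified.

\begin{theorem}\label{thm:sharp}
Let $h$ have tail index $a\in(0,2)$, and let $\pi(\sigma)/\sigma^{b-1}$ converge as $\sigma\to0$. If $q\to\infty$ and $q=o(n)$, then
\[
\mathcal R_n(q)=\{2+o(1)\}\,\max\Big(1,\frac a{2-a}\Big)\,q\log(n/q).
\]
\end{theorem}

The horseshoe density has a logarithmic pole and tail index one, the largest index that gives the minimax constant.

\begin{corollary}
Let $\sqrt{\psi_j}$ and $\sqrt\tau$ be standard half-Cauchy. Then $\mathcal R_n(q)\le Cq\log(en/q)$ for all $1\le q\le n$. If $q\to\infty$ and $q=o(n)$, then $\mathcal R_n(q)=\{2+o(1)\}q\log(n/q)$.
\end{corollary}

The next result gives the cost of lighter polynomial tails.

\begin{theorem}\label{thm:poly}
Let $h(x)\sim c_hx^{-1-a}$ as $x\to\infty$, with $c_h>0$ and $a\ge2$, and let $q=o(n)$. Then
\[
\mathcal R_n(q)\asymp\rho_n:=
\begin{cases}
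q\,\ell^2,&a=2,\\
n^{1-2/a}q^{2/a}\,\ell,&2<a<4,\\
\sqrt{nq},&a\ge4.
\end{cases}
\]
Moreover, $\inf_{\theta_0\in\ell_0[q;n]}\E_{\theta_0}\Pi(\norm{\theta-\theta_0}^2\le\epsilon_n\rho_n\mid y)\to0$ for every $\epsilon_n\to0$. The posterior mean nevertheless has maximal risk $O(s_n^2)$.
\end{theorem}

\section{Posterior lower bounds for light tails}

We now turn to the setting of \cite[Theorem 4.2]{BDPP}, where there is a single signal. The first result proves both conjectures of that paper, with (A2) as the condition near zero.

\begin{theorem}\label{thm:quarter}
Assume $\E\psi^2<\infty$. Assume also that $b>1$, as is the case for $g\in\mathcal G$, or that (T2) holds. Then, for every $\epsilon_n\to0$,
\[
\sup_{\theta_0\in\ell_0[1;n]}\E_{\theta_0}\Pi(\norm{\theta-\theta_0}\le\epsilon_nn^{1/4}\mid y)\to0 .
\]
\end{theorem}

The exponent $1/4$ cannot be increased, as the Bayesian lasso shows.

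\begin{theorem}\label{thm:lasso}
Let $f=\mathrm{Exp}(\lambda)$ and $\theta_0\in\ell_0[1;n]$, with $n^{-1/6}\norm{\theta_0}\to u\in[0,\infty]$ and $u\ne3/\sqrt2$. Put
\[
t_n=\begin{cases}
n^{1/4},&u<3/\sqrt2,\\
\min\{n^{3/10}\norm{\theta_0}^{1/5},\,n^{1/2}\},&u>3/\sqrt2.
\end{cases}
\]
Then $\E_{\theta_0}\Pi(t_n/M_n\le\norm{\theta-\theta_0}\le M_nt_n\mid y)\to1$ for every $M_n\to\infty$.
\end{theorem}

Hence one signal of size $n$ leaves the Bayesian lasso with the rate of the unshrunk estimator $y$. The last result concerns all values of $\sigma$ at once. It therefore covers every prior on $\tau$, depending on $n$ or not, and every empirical Bayes rule.

\begin{theorem}\label{thm:any}
Assume $\E e^{\delta\psi}<\infty$ for some $\delta>0$, and (A2) with $\bar\sigma=\infty$. Let $q=o(n)$ entries of $\theta_0$ equal $(n/q)^{1/4}$. Then, for some $c>0$,
\[
\E_{\theta_0}\sup_{\sigma>0}\Pi\big(\norm{\theta-\theta_0}\le c(nq)^{1/4}\mid y,\sigma\big)\to0 .
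\]
For $f=\mathrm{Exp}(\lambda)$, the choice $\sigma=(q/n)^{1/4}$ gives $\mathcal R_n(q)\le C\sqrt{nq}$, so the order is sharp.
\end{theorem}

\section{Auxiliary results}

Call $\gamma$ a \emph{mixture} if $\gamma=\int h_\sigma\,d\nu(\sigma)$ for a probability law $\nu$ on $(0,1]$. Consider one observation $y\sim\mathrm N(\theta,1)$ with prior $\gamma$, and put $\kappa=(1+\sigma^2\psi)^{-1}$. Given $\kappa$ and $y$, the law of $\theta$ is $\mathrm N((1-\kappa)y,1-\kappa)$. Define the even functions
\[
m=\gamma*\phi,\qquad r=m/\phi,\qquad \omega(y)=\E(1-\kappa\mid y),\qquad \xi(y)=\E\{\theta(y-\theta)\mid y\}.
\]
A subscript $\sigma$ indicates the prior $h_\sigma$, where $\sigma>1$ is allowed. We have
\[
r(y)=\E\{\cosh(\theta y)e^{-\theta^2/2}\}=\E\{\kappa^{1/2}e^{(1-\kappa)y^2/2}\}.
\]
It follows that $r$ and $\omega$ increase in $|y|$, and that $\E(\theta\mid y)=y\omega(y)=(\log r)'(y)$. Also $\xi(y)\le y^2\omega(y)$ and $\xi_\sigma=\sigma\partial_\sigma\log m_\sigma$. With $c_0=r_1(0)$ and $\bar y=|y|\vee1$,
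\begin{gather}
c_0\le r(y)\le e^{y^2/2}\quad\text{for every mixture},\label{eq:r}\\
\gamma(\bar y)/3\le m(y)\le\phi(y/2)+\gamma(y/2),\label{eq:m}\\
\E\{e^{(1-\beta^2)\kappa y^2/2}\mid y\}=m(\beta y)/m(y).\label{eq:mgf}
\end{gather}
For the lower bound in \eqref{eq:m}, use $m(y)\ge m(\bar y)$ and integrate over $\theta\in[\bar y-1,\bar y]$. For the upper bound, split at $|\theta|=|y|/2$. Both \eqref{eq:m} and \eqref{eq:mgf} also hold for $h_\sigma$ with $\sigma>1$.

The first two lemmas describe the effects of a large and of a small global scale.

\begin{lemma}\label{lem:spread}
Put $v(\sigma)=V(1/\sigma)$ for $\sigma\le1$, and $v(\sigma)=1$ otherwise. Then $\omega_\sigma(0)\ge cv(\sigma)$ and $v(\sigma)\ge c(\sigma^2\wedge1)$. For all $y,\theta_0\in\mathbb R^n$ and $\rho>0$,
\[
\Pi(\norm{\theta-\theta_0}^2\le\rho\mid y,\sigma)\le\exp\{\rho/2-cnv(\sigma)\}.
\]
\end{lemma}

\begin{lemma}\label{lem:miss}
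Let $k$ entries of $\theta_0$ equal $\mu\ge2$, and put $\Sigma_\mu=\{\sigma\le1:h_\sigma(\mu/2)\le c_0\phi(0)e^{-3\mu^2}\}$. Then
\[
\E_{\theta_0}\sup_{\sigma\in\Sigma_\mu}\Pi(\norm{\theta-\theta_0}^2\le k\mu^2/16\mid y,\sigma)\le2e^{-k\mu^2/16}.
\]
\end{lemma}

Note that $h_\sigma(\mu/2)\le h_\sigma(1)=p(1/\sigma)$. From now on, $S$ is a set of $q$ indices containing the support of $\theta_0$, and
\[
L(\sigma)=\prod_{j\notin S}r_\sigma(y_j),\qquad\text{so that}\quad \E_{\theta_0}L(\sigma)=1 .
\]

\begin{lemma}\label{lem:evidence}
Let $x,t\ge1$ and $0<\delta\le1$. If $\nu$ is a measure on $(0,1\wedge(t/x)]$ with total mass $|\nu|\in(0,\infty)$, then
\[
\E_{\theta_0}\Big(\int L\,d\nu\Big)^{-1}\le|\nu|^{-1}\{1-Q(x)\}^{-n}\exp\Big[Cn\{t^2e^{\delta t^2/2}V(x)\}^{1+\delta}\Big].
\]
\end{lemma}

Some of the remaining estimates use the doubling condition
\[
\text{(D)}\qquad h(x)\le C(x'/x)^d\,h(x')\quad\text{for } 0<x\le x',\ x'\ge1 .
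\]
It follows from (T1) with $d=3$, because $2x^3h(x)/3\le x'^2V(x')$. It also holds in Theorem \ref{thm:poly}, with $d=1+a$.

\begin{lemma}\label{lem:marg}
(i) Under (T2), $m_{\sigma'}\le Cm_\sigma$ for $\sigma'\le\sigma\le1$.

(ii) Under (D), $\xi_\sigma\le C$ for $\sigma\le1$.

(iii) Under (T1), $m(y)\le\phi(y)+C\gamma(y)$ for all mixtures and all $y\ge1$.

(iv) If $h$ has tail index $a\in(0,2)$ and $\epsilon>0$, then $\xi_\sigma\le a\omega_\sigma+\epsilon$ on $\mathbb R$ for all small $\sigma$.
\end{lemma}

The key lemma compares the posterior second moment at a null coordinate with the squared posterior mean. For a mixture $\gamma$, put
\[
R(\gamma)=\int\E(\theta^2\mid y)\,\phi(y)\,dy,\qquad B(\gamma)=\int\{\E(\theta\mid y)\}^2\phi(y)\,dy .
\]

\begin{lemma}\label{lem:RB}
The following bounds hold uniformly over mixtures and $t\ge2$.

(i) Under (T1), $R\le Ct^2B+Ct^3\phi(t)$. If $h$ has tail index $a\in(0,2)$, the first constant can be taken to be $(2-a)^{-1}+o(1)$ as $t\to\infty$.

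(ii) Let $h(x)\sim c_hx^{-1-a}$. Then $R\le Ct^4B+Ce^{-t^2/5}$ if $a=2$, $R\le Ct^2B^{2/a}+Ce^{-t^2/5}$ if $2<a<4$, and $R\le CB^{1/2}$ if $a\ge4$.
\end{lemma}

The last lemma makes truncation of the global scale unnecessary.

\begin{lemma}\label{lem:large}
Assume (D) and fix $\sigma_0\in(0,1]$. For all $1\le q\le n$ and $\theta_0\in\ell_0[q;n]$,
\[
\E_{\theta_0}\E(\norm{\theta-\theta_0}^2;\sigma>\sigma_0\mid y)\le Cq .
\]
\end{lemma}

\section{Proofs of results in Sections 3 and 4}

We begin with the part common to the upper bounds of Section 3, in all of which (D) and (T2) hold. By Lemma \ref{lem:large}, we may condition on $\sigma\le\sigma_0$ at an additive cost $Cq$. We then replace $\pi$ by the density $\pi_0\propto\sigma^{b-1}$ on $(0,\sigma_0)$. This changes posterior expectations of non-negative quantities by a bounded factor. In Theorem \ref{thm:sharp} the factor tends to one as $\sigma_0\to0$; elsewhere we take $\sigma_0=1$. Write $\Eb$ for the posterior expectation under $\pi_0$, followed by $\E_{\theta_0}$.

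\emph{Null coordinates.} Put $M(\sigma)=\prod_{j=1}^nm_\sigma(y_j)$. Integration by parts gives $\int_0^{\sigma_0}\sigma^bM'\ge-b\int_0^{\sigma_0}\sigma^{b-1}M$. Since $\sigma M'/M=\sum_j\xi_\sigma(y_j)$, this says that
\[
\sum_{j=1}^n\E\{\theta_j(y_j-\theta_j)\mid y\}\ge-b .
\]
Let $\gamma_j$ be the mixture of $h_\sigma$ over the posterior of $\sigma$ given $(y_i)_{i\ne j}$. Under $\theta_0$ it is independent of $y_j$, and the posterior of $\theta_j$ is obtained by updating $\gamma_j$ with $y_j$. For $j\notin S$, Stein's identity gives
\[
\E_{\theta_0}(y_j\hat\theta_j)=\E_{\theta_0}(\partial\hat\theta_j/\partial y_j)=\E_{\theta_0}\mathrm{var}(\theta_j\mid y).
\]
Hence $\Eb\{\theta_j(y_j-\theta_j)\}=-\E_{\theta_0}\hat\theta_j^2=-\E_{\theta_0}B(\gamma_j)$. With Lemma \ref{lem:marg}(ii), we obtain
\begin{equation}\label{eq:null}
\sum_{j\notin S}\E_{\theta_0}B(\gamma_j)\le b+\sum_{j\in S}\Eb\,\xi_\sigma(y_j)\le Cq,
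\qquad
\Eb\norm{\theta_{S^c}}^2=\sum_{j\notin S}\E_{\theta_0}R(\gamma_j).
\end{equation}

\emph{Signal coordinates.} Define $\sigma_*\le\sigma_0$ by $r_{\sigma_*}(0)=r_{\sigma_0}(0)^{q/n}$. Then $L(\sigma)\ge c_0^q$ for $\sigma\le\sigma_*$. Suppose that $t\ge2$ and a fixed $\beta\in[1/2,1)$ satisfy
\begin{equation}\label{eq:flat}
m_\sigma(\beta y)\le Cm_\sigma(y)\quad\text{for } |y|>t,\ \ \sigma_*/2\le\sigma\le\sigma_0 .
\end{equation}
Let $W=\sum_{j\in S:|y_j|>t}\kappa_jy_j^2$. We compute its exponential moment given $(y,\sigma)$ from \eqref{eq:mgf}. For $\sigma\ge\sigma_*/2$ we apply \eqref{eq:flat}. For smaller $\sigma$ we first use Lemma \ref{lem:marg}(i) to replace $\sigma$, in the $q$ signal factors, by an arbitrary point of $[\sigma_*/2,\sigma_*]$. The result is
\[
\E\{e^{(1-\beta^2)W/2}\mid y\}\le C^q\Bigg(1+\frac{\int_0^{\sigma_*/2}L\,d\pi_0}{\int_{\sigma_*/2}^{\sigma_*}L\,d\pi_0}\Bigg).
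\]
The fraction has mean at most $Cc_0^{-q}$, so $\Eb W\le Cq$ by Jensen's inequality. As $\E\{(\theta_j-y_j)^2\mid\kappa_j,y\}\le1+\kappa_jy_j^2$, it follows that
\begin{equation}\label{eq:signal}
\Eb\norm{\theta_S-y_S}^2\le t^2\sum_{j\in S}\Eb\kappa_j+Cq .
\end{equation}

To verify \eqref{eq:flat}, put $p_*=p(1/\sigma_*)$. By \eqref{eq:m}, (D) and (T2),
\begin{equation}\label{eq:mlow}
m_\sigma(y)\ge h_\sigma(y)/3\ge cy^{-d}p_*\quad\text{for } y\ge1,\ \ \sigma_*/2\le\sigma\le1 .
\end{equation}
Also
\begin{equation}\label{eq:pstar}
cq/n\le1-r_{\sigma_*}(0)\le V(1/\sigma_*)+Q(1/\sigma_*).
\end{equation}
Under (T1) and (T3), and also in Theorem \ref{thm:poly}, the right side is at most a constant times a fixed positive power of $p_*$. Thus $p_*\ge c(q/n)^C$. Since $m_\sigma(y/2)\le\phi(y/4)+Ch_\sigma(y)$, condition \eqref{eq:flat} holds with $\beta=1/2$ and $t^2=C_1\ell$, for any large constant $C_1$.

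For the lower bounds we often use the following consequence of the Cauchy--Schwarz inequality. If $0\le N\le D$, then
\begin{equation}\label{eq:CS}
\E(N/D)\le\E(N/D)^{1/2}\le(\E N\cdot\E D^{-1})^{1/2}.
\end{equation}

\subsection*{Proof of Theorem \ref{thm:iff}}

For (a), take $t^2=C_1\ell$. By \eqref{eq:signal}, the signals contribute $O(q\ell)$. By \eqref{eq:null} and Lemma \ref{lem:RB}(i), the null coordinates contribute at most $Ct^2q+Cnt^3\phi(t)=O(q\ell)$.

For (b), it suffices by a diagonal argument to obtain vanishing posterior mass at an arbitrarily large fixed multiple of $s_n$, with $\limsup q_n/n$ arbitrarily small. There are three cases.

\emph{Case 1: (T2) fails.} If $\psi$ were bounded, $p$ would eventually decrease and (T2) would hold. So $\PP(\psi\ge1)>0$, and hence $\phi\le Ch$. Fix $\eta<1/4$, and put $k=\lceil\eta n\rceil$ and $\mu=4/\sqrt\eta$. Choose $\sigma_0$ with $(0,\sigma_0]\subset\Sigma_\mu$. Then choose $1\le x<x'$ for which $\Lambda=p(x')/p(x)$ is large. Let $\theta_0$ have $k$ entries $\mu$, another $k$ entries $4x$, and zeros elsewhere.

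Since $x'/x\ge\Lambda$, the interval $I=[6x/x',12x/x']$ lies in $(0,1]$. Let $\sigma\in(\sigma_0,1]$ and $\sigma'\in I$. If $\theta_{0j}=4x$ and $|\varepsilon_j|\le2x$, then \eqref{eq:m} gives
\[
m_\sigma(y_j)\le\phi(x)+h_\sigma(x)\le Ch(x)/\sigma_0,\qquad
m_{\sigma'}(y_j)\ge h_{\sigma'}(6x)/3\ge\Lambda h(x)/36 .
\]
With probability tending to one there are at least $k/2$ such indices, and $\norm\varepsilon^2\le2n$. Every other index has $|y_j|\le\mu+3|\varepsilon_j|$ and $m_\sigma(y_j)/m_{\sigma'}(y_j)\le e^{y_j^2/2}/c_0$. For large $\Lambda$, therefore,
\[
M(\sigma)/M(\sigma')\le\{C/(\sigma_0\Lambda)\}^{k/2}e^{C\mu^2n}\le e^{-n}.
\]
The interval $I$ has positive prior mass that does not depend on $n$, so $\Pi(\sigma_0<\sigma\le1\mid y)\to0$ in probability. Apply Lemma \ref{lem:miss} for $\sigma\le\sigma_0$ and Lemma \ref{lem:spread} for $\sigma>1$. The set $\{\norm{\theta-\theta_0}^2\le cn\}$ then has vanishing posterior mass, with $c$ independent of $\eta$. Here $q_n=2k$, and $n/s_n^2$ is arbitrarily large for small $\eta$.

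\emph{Case 2: (T2) holds and (T3) fails.} Fix $A\ge1$. For every $K$ there is $x\ge1$ with $p(x)<Q(x)^K/K$, and necessarily $x\to\infty$ as $K\to\infty$. Put $\eta=Q(x)^2$ and $\mu^2=A\log(1/\eta)$. Let $\theta_0$ have $q=\lfloor\eta n\rfloor$ entries $\mu$ and zeros elsewhere. By (T2), we can fix $K$ so large that $\mu\ge2$, $(0,1/x]\subset\Sigma_\mu$ and $2\eta\mu^2\le Q(x)/16$.

Consider the ball $\mathcal B=\{\norm{\theta-\theta_0}^2\le q\mu^2/16\}$. Lemma \ref{lem:miss} deals with $\sigma\le1/x$. On $\mathcal B$ we have $\norm\theta^2\le2q\mu^2$, so at most $nQ(x)/16$ coordinates exceed one in absolute value. By the binomial Chernoff bound, the prior mass of $\mathcal B\cap\{\sigma>1/x\}$ is at most $e^{-nQ(x)/8}$. On the other hand, for a small fixed $\sigma_1$ and with probability tending to one,
\[
\int\prod_j\frac{\phi(y_j-\theta_j)}{\phi(\varepsilon_j)}\,d\Pi(\theta)
\ge\Pi(\sigma\le\sigma_1)\,r_{\sigma_1}(0)^n\,e^{-\norm{\theta_0}^2/2-\langle\theta_0,\varepsilon\rangle}
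\ge e^{-2\eta\mu^2n}\ge e^{-nQ(x)/16}.
\]
The same integral over a subset has mean equal to the prior mass of that subset. Markov's inequality now gives $\Pi(\mathcal B\mid y)\to0$ in probability. The squared radius is at least $As_n^2/32$, and $A$ is arbitrary.

\emph{Case 3: (T2) holds and (T1) fails.} Let $x\to\infty$ along a sequence with $p(x)/V(x)\to0$. Choose $n=n(x)$ so that $T=nV(x)\to\infty$, slowly enough that $np(x)\to0$ and $T\le n^{1/8}$. Take $q=1$ and $\theta_0=0$. Put $t^2=\frac12\log n$, $F=1-Q(x)$ and $\sigma_1=t/x$. Since $V(x)\ge c/x^2$, we have $x\ge cn^{7/16}$ and $\sigma_1\to0$. By \eqref{eq:r} and Lemma \ref{lem:evidence} with $\delta=1$, the marginal likelihood ratio $D=\int\prod_{j\le n}r_\sigma(y_j)\,d\pi$ satisfies $\E_0D^{-1}\le C\sigma_1^{-b}F^{-n}$. By \eqref{eq:CS}, it is enough to prove that, for each fixed $A\ge1$,
\begin{equation}\label{eq:priorball}
\Pi(\norm\theta\le At)=o(\sigma_1^bF^n).
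\end{equation}

For $1\le z\le x$, (T2) gives $x^2V(x)\le z^2V(z)+Kx^2p(z)$, so $V(z)\ge cV(x)$. The quantity $\E\{1\wedge(uZ/x)^2;|Z|\le x\}$ equals $u^2V(x)$ for $u\le1$, and $V(x)+2\int_{x/u}^xV(z)\,dz/z$ for $1\le u\le x$. In both ranges it is at least $cV(x)\log(1+u^2)$. Using (T2) again on $\{|Z|>x\}$, we get
\[
\E e^{-(uZ/x)^2}\le F-cV(x)\log(1+u^2)+Cp(x)\log(e+1/u),\qquad 0<u\le x .
\]
For $\sigma=A\sigma_1u\le1$, Markov's inequality therefore yields
\[
\Pi(\norm\theta\le At\mid\sigma)\le e\{\E e^{-(uZ/x)^2}\}^n\le eF^n(e+1/u)^{Cnp(x)}(1+u^2)^{-cT}.
\]
For $\sigma>1$ the bound at $\sigma=1$ applies. Consequently
\[
\frac{\Pi(\norm\theta\le At)}{\sigma_1^bF^n}\le CA^b\int_0^\infty u^{b-1}(e+1/u)^{Cnp(x)}(1+u^2)^{-cT}du+C\sigma_1^{-b}(A\sigma_1)^{2cT}.
\]
Both terms tend to zero, the first by dominated convergence. This proves \eqref{eq:priorball}. \qed

\subsection*{Proof of Theorem \ref{thm:sharp}}

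\emph{Upper bound.} Fix $\epsilon>0$. Take $\sigma_0$ so small that Lemma \ref{lem:marg}(iv) applies and that replacing $\pi$ by $\pi_0$ costs a factor at most $1+\epsilon$. Let $t^2=(2+\epsilon)\ell$, and fix $\beta\in[1/2,1)$ with $\beta^2(2+\epsilon)>2$. Since $V+Q\le Cp$ on $[1,\infty)$, \eqref{eq:pstar} gives $p_*\ge cq/n$. Lemma \ref{lem:marg}(iii) gives $m_\sigma(\beta y)\le\phi(\beta y)+Ch_\sigma(y)$, and $y^d\phi(\beta y)\le Cq/n$ for $y>t$. So \eqref{eq:flat} follows from \eqref{eq:mlow}.

Put $k=\sum_{j\in S}\Eb\kappa_j\in[0,q]$. By \eqref{eq:signal},
\[
\Eb\norm{\theta_S-\theta_{0S}}^2\le(1+\epsilon)\,\Eb\norm{\theta_S-y_S}^2+(1+1/\epsilon)q\le(1+\epsilon)t^2k+O(q).
\]
By \eqref{eq:null} and Lemmas \ref{lem:marg}(iv) and \ref{lem:RB}(i),
\[
\Eb\norm{\theta_{S^c}}^2\le\frac{1+o(1)}{2-a}\,t^2\{b+a(q-k)+\epsilon q\}+o(q).
\]
Add the two bounds, maximize over $k$, and let $n\to\infty$ and then $\epsilon\to0$.

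\emph{Lower bound.} For $a\le1$ it follows from the minimax theorem quoted in Section 2. For $a>1$ we use very large signals. Let $\theta_{0j}=\mu$ for $j\in S$, and let $\mu\to\infty$ with $n$ fixed. Regular variation gives $m_\sigma(\mu+\varepsilon_j)/h(\mu)\to\sigma^a$, and the convergence is bounded on $\sigma\le1$ by Lemma \ref{lem:marg}(i). Let $\tilde\Pi$ be the posterior of $(\sigma,\theta_{S^c})$ based on $y_{S^c}$ and the prior $\tilde\pi\propto\sigma^{aq}\pi(\sigma)$ on $(0,1]$. Using Lemma \ref{lem:spread} for $\sigma>1$, we find
\begin{equation}\label{eq:huge}
\inf_{\theta_0\in\ell_0[q;n]}\E_{\theta_0}\Pi(\norm{\theta-\theta_0}^2\le\rho\mid y)\le\E_0\tilde\Pi(\norm{\theta_{S^c}}^2\le\rho\mid y)+e^{\rho/2-cn}.
\end{equation}
This reduction is valid for every tail index $a>0$.

Fix $z<a/(2-a)$ and put $H(\lambda)=\int_0^1(1-e^{-\lambda w^2})aw^{-1-a}dw$. As $H(\lambda)\sim\lambda a/(2-a)$ at zero, we can fix $\lambda>0$, $\delta\in(0,1]$ and $J$ with
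\[
e^{\lambda z}(1+\delta)^a<J<1+H(\lambda).
\]
Let $t^2=2\ell$, define $x$ by $Q(x)=q/n$, and put $\sigma_1=t/\{(1+\delta)x\}$, which tends to zero. Normalize $\tilde\pi$ as $(\sigma/\sigma_1)^{aq}\pi(\sigma)$. We have $V(x)\asymp q/n$, so Lemma \ref{lem:evidence}, with $t/(1+\delta)$ in place of $t$, gives
\begin{equation}\label{eq:den}
\E_0\Big(\int L\,d\tilde\pi\Big)^{-1}\le\sigma_1^{-b}e^{q+o(q)}.
\end{equation}

Let $U=\#\{j\notin S:|y_j|>t\}$. Since $\E_0U\le q/t$, the event $\mathcal E=\{U\le q/\sqrt t\}$ has probability tending to one. Let $\PP_\sigma$ denote the law under which $\theta_j\sim h_\sigma$ and $y_j\sim\mathrm N(\theta_j,1)$, independently over $j$. Uniformly in $\sigma\le1$,
\[
1-\E_\sigma\exp\{-\lambda\theta_j^2/t^2-1_{\{|y_j|>t\}}\log t\}\ge\{1+H(\lambda)-o(1)\}\,Q(t/\sigma).
\]
Indeed, $|\theta_j|>t+\sqrt t$ contributes $\{1-o(1)\}Q(t/\sigma)$. The density of $|\theta_j|/t$ at $w\in(0,1)$ is asymptotic to $aw^{-1-a}Q(t/\sigma)$, so Fatou's lemma supplies the term $H(\lambda)$. On $\mathcal E$ we have $U\log t=o(q)$, and Markov's inequality gives
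\[
\PP_\sigma(\mathcal E,\ \norm{\theta_{S^c}}^2\le zqt^2)\le\exp\{\lambda zq+o(q)-JnQ(t/\sigma)\}.
\]
The $\tilde\pi$-integral of the left side is the mean of the numerator of $1_{\mathcal E}\tilde\Pi(\norm{\theta_{S^c}}^2\le zqt^2\mid y)$. Substitute $\sigma=\sigma_1u$. Then $nQ(t/\sigma)/q$ tends to $\{u/(1+\delta)\}^a$ uniformly on bounded sets, and is at least $cu^{a/2}$ for $1\le u\le1/\sigma_1$. By Laplace's method, the integral is at most
\[
\sigma_1^b\,e^{\lambda zq+o(q)}\Big[\max_{u>0}u^ae^{-J\{u/(1+\delta)\}^a}\Big]^q=\sigma_1^b\,e^{o(q)}\Big\{\frac{e^{\lambda z}(1+\delta)^a}{eJ}\Big\}^q .
\]
Its product with \eqref{eq:den} tends to zero. By \eqref{eq:CS} and \eqref{eq:huge}, $\mathcal R_n(q)\ge\{2-o(1)\}zq\ell$. Let $z\uparrow a/(2-a)$. \qed

\subsection*{Proof of Theorem \ref{thm:poly}}

Take $t^2=C_1\ell$. By \eqref{eq:signal}, the signals contribute $O(q\ell)=O(\rho_n)$. By \eqref{eq:null}, Lemma \ref{lem:RB}(ii) and H\"older's inequality, the null coordinates contribute $O(\rho_n)$. Since $|\hat\theta_j|=|y_j|\,\E(1-\kappa_j\mid y)$, the reduction to $\pi_0$ applies to the posterior mean as well. Its null coordinates contribute only $O(q)$, by \eqref{eq:null}, so its risk is $O(q\ell)$.

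For the lower bound we use \eqref{eq:huge}. If $a<4$, take $x=(n/q)^{1/a}$ and $t^2=c\ell$ with $c<4/a-1$. If $a\ge4$, take $x=(n/q)^{1/4}$ and $t=1$. In both cases $n\{Q(x)+t^4e^{t^2}V(x)^2\}\le Cq$. Put $\sigma_1=t/x$. By (A1), $\tilde\pi(0,\epsilon\sigma_1)\le C\epsilon^{aq}\,\tilde\pi(0,\sigma_1)$ for $\epsilon\le1$. Lemma \ref{lem:evidence} with $\delta=1$ and \eqref{eq:CS} give
\[
\E_0\tilde\Pi(\sigma\le\epsilon\sigma_1\mid y)\le(C\epsilon^a)^{q/2}.
\]
On $(0,1]$ we have $v(\sigma)\asymp\sigma^2$ if $a>2$, and $v(\sigma)\asymp\sigma^2\log(e/\sigma)$ if $a=2$. Hence $nv(\sigma)\ge c\epsilon^2\rho_n$ for $\sigma>\epsilon\sigma_1$. Apply Lemma \ref{lem:spread} to the null coordinates, and let $\epsilon\to0$ slowly. \qed

\subsection*{Proof of Theorem \ref{thm:quarter}}

Let $S=\{1\}$ and condition on $y_1$. The posterior of $\sigma$ is proportional to $L\,d\nu$, where $d\nu=m_\sigma(y_1)\,d\pi$. Put $\sigma_1=n^{-1/4}$ and let $\epsilon<1/2$. The function $\sigma m_\sigma(y_1)=\E\{\sigma\kappa^{1/2}\phi(\kappa^{1/2}y_1)\}$ increases in $\sigma$. So if $b>1$, then $\nu(0,\epsilon\sigma_1)\le C\epsilon^{b-1}\nu(0,\sigma_1)$. Under (T2), Lemma \ref{lem:marg}(i) gives the same bound with $\epsilon^b$.

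Apply Lemma \ref{lem:evidence} with $x=n^{1/4}$ and $t=\delta=1$. Both $nQ(x)$ and $nV(x)^2$ are at most $\E Z^4<\infty$. By \eqref{eq:CS}, $\E_{\theta_0}\Pi(\sigma\le\epsilon\sigma_1\mid y)\le C\epsilon^c$, uniformly in $\theta_0$. For $\sigma>\epsilon\sigma_1$ we have $nv(\sigma)\ge c\epsilon^2\sqrt n$. Use Lemma \ref{lem:spread} and let $\epsilon\to0$ slowly. \qed

\subsection*{Proof of Theorem \ref{thm:lasso}}

After rescaling $\sigma$, we may take $h(x)=e^{-|x|}/2$, with (A1) valid near zero. Let $S=\{1\}$, $\mu=\norm{\theta_0}$ and $Y=|y_1|$. Bounds involving the data are asserted with probability tending to one.

\emph{The marginal likelihood.} For $\tau=\sigma^2\le1$, \eqref{eq:r} gives $\E(e^{\psi/4}\mid y,\sigma)\le Ce^{y^2/2}$, and hence $\E(\psi^2\mid y,\sigma)\le C(1+y^4)$. Differentiation under the integral shows that $\log r_\sigma(y)$ is twice continuously differentiable in $\tau\in[0,1]$, with second derivative bounded by $C(1+y^8)$. At $\tau=0$ the first derivative is $y^2-1$, and the second has mean $-2$ under $\mathrm N(0,1)$. By Taylor's formula and the uniform law of large numbers, for each $\epsilon\in(0,1)$ there are $\sigma_0>0$ and $X_n=O_P(1)$ such that
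\begin{equation}\label{eq:LAN}
|\log L(\sigma)+n\sigma^4|\le\epsilon n\sigma^4+X_n\quad(\sigma\le\sigma_0),\qquad
\log L(\sigma)\le-cn\quad(\sigma\ge\sigma_0).
\end{equation}
The second bound is Wald's consistency argument. Indeed, $\log r_\sigma(y)$ is continuous on $[\sigma_0,\infty]$ with value $-\infty$ at infinity, is at most $y^2/2$, and has negative mean.

From $r_\sigma(Y)=\sigma^{-1}\int_0^\infty\cosh(\theta Y)e^{-\theta/\sigma-\theta^2/2}d\theta$ and \eqref{eq:r}, we also get
\begin{equation}\label{eq:one}
-C\le\log r_\sigma(Y)-\tfrac12(Y-1/\sigma)_+^2\le C+1_{\{\sigma Y>1/2\}}\log(1+Y),
\end{equation}
where the lower bound is for $\sigma\le1$. Write $G(\sigma)=\log L(\sigma)+\log r_\sigma(Y)$ for the log marginal likelihood ratio. The critical constant comes from the identity
\begin{equation}\label{eq:crit}
\min_{\sigma>0}\{1/\sigma+\sqrt{2\alpha n}\,\sigma^2\}=(3/\sqrt2)(\alpha n)^{1/6},\qquad\alpha>0 .
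\end{equation}

\emph{The case $u<3/\sqrt2$.} By \eqref{eq:crit}, $\frac12(Y-1/\sigma)_+^2\le\min(\alpha n\sigma^4,Cn^{1/3})$ for some $\alpha<1$. The last term of \eqref{eq:one} is $o\{n(\sigma^4\wedge1)\}$, uniformly in $\sigma$. Taking $\epsilon<1-\alpha$, we get $G(\sigma)\le X_n+C-cn(\sigma^4\wedge1)$ for all $\sigma$. Also $G(\sigma)\ge-X_n-C$ for $\sigma\le n^{-1/4}$. By (A1), $n^{1/4}\sigma$ is tight under the posterior.

\emph{The case $3/\sqrt2<u<\infty$.} Uniformly for bounded $s$,
\[
n^{-1/3}G(sn^{-1/6})\to\tfrac12(u-1/s)_+^2-s^4\quad\text{in probability}.
\]
The limit is non-positive for $s\le1/u$, and has a positive maximum by \eqref{eq:crit}. By \eqref{eq:LAN} and \eqref{eq:one}, $G(sn^{-1/6})\le0$ for all $s$ above a large constant $s_1$. A neighbourhood of the maximizer has prior mass at least $cn^{-b/6}$. So the posterior concentrates on $1/u\le n^{1/6}\sigma\le s_1$.

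\emph{The case $u=\infty$.} Put $\sigma_n=(\mu/n)^{1/5}\wedge\sigma_0$ and $A_n=\mu/\sigma_n$. Then $A_n\ge n\sigma_n^4$, $\mu\sigma_n\to\infty$ and $\log(n\mu)=o(A_n)$. The quantity $Y^2/2-(Y-1/\sigma)_+^2/2$ lies between $\frac12Y\min(Y,1/\sigma)$ and $Y/\sigma$. Hence $G-Y^2/2\ge-CA_n$ on $[\sigma_n/2,\sigma_n]$, while for all $\sigma$,
\[
G(\sigma)-Y^2/2\le-\tfrac12Y\min(Y,1/\sigma)-cn(\sigma^4\wedge1)+o_P(A_n).
\]
The posterior therefore concentrates on $\sigma\ge c\sigma_n$, and also on $\sigma\le C\sigma_n$ if $\mu=o(n)$. Passing to subsequences, we conclude that $n(\sigma^2\wedge1)\asymp t_n^2$ under the posterior whenever $u>3/\sqrt2$.

\emph{The loss.} The lower bound follows from Theorem \ref{thm:quarter} in the first case, since (T2) holds, and from Lemma \ref{lem:spread} in the other two. For the upper bound, we have
\begin{equation}\label{eq:lassorisk}
\E(\theta_j^2\mid y,\sigma)\le C(\sigma^2\wedge1)(1+y_j^4),\qquad
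\E\{(\theta_j-y_j)^2\mid y,\sigma\}\le1+\min(y_j^2,\sigma^{-2}).
\end{equation}
The first inequality uses $1-\kappa\le1\wedge\sigma^2\psi$ and the moment bound for $\psi$ above. The left side of the second is at most $1+y_j^2$ and equals $1+m_\sigma''/m_\sigma$, where $m_\sigma''=\sigma^{-2}(m_\sigma-\phi)$. So the null coordinates contribute $O_P(t_n^2)$ to the squared loss, and the signal contributes $O_P(n^{1/3})$. \qed

\subsection*{Proof of Theorem \ref{thm:any}}

Put $\mu=(n/q)^{1/4}$. The variable $Z$ has an exponential moment, so $p(x)\le Q(x/2)\le Ce^{-cx}$. Thus $h_\sigma(\mu/2)\le Ce^{-c\mu/\sigma}$, and $(0,c'/\mu]\subset\Sigma_\mu$ for a small constant $c'$ and large $n$. On this interval we apply Lemma \ref{lem:miss}, noting that $q\mu^2=\sqrt{nq}$. For $\sigma>c'/\mu$ we apply Lemma \ref{lem:spread}, since $nv(\sigma)\ge c\sqrt{nq}$. For the lasso, \eqref{eq:lassorisk} bounds the risk by $C(n\sigma^2+q+q\sigma^{-2})$, which gives the last assertion. \qed

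\appendix
\section{Proofs of the auxiliary results}

\subsection*{Proof of Lemma \ref{lem:spread}}

With $x=1/\sigma$, we have $\omega_\sigma(0)=\E(\theta^2\mid y=0,\sigma)\ge e^{-1/2}V(x)/r_\sigma(0)$. If $x\ge1$, use $r_\sigma(0)\le1$ and $V(x)\ge V(1)/x^2$. If $x<1$, then (A2) gives $r_\sigma(0)\le\PP(|Z|\le x)+3p(x)\le CV(x)$. This proves the first two claims. Next,
\[
\E\{e^{-(\theta_j-\theta_{0j})^2/2}\mid\kappa_j,y\}\le(2-\kappa_j)^{-1/2}\le1-(1-\kappa_j)/4 .
\]
Given $(y,\sigma)$, the right side has mean at most $1-\omega_\sigma(0)/4$, and the coordinates are independent. Markov's inequality completes the proof. \qed

\subsection*{Proof of Lemma \ref{lem:miss}}

Let $k'$ be the number of the $k$ signals with $|y_j|\le2\mu$. Then $\PP(k'<k/2)\le2^ke^{-k\mu^2/4}\le e^{-k\mu^2/16}$. For each of these $k'$ indices and each $\sigma\in\Sigma_\mu$,
\[
\Pi(|\theta_j|>\mu/2\mid y,\sigma)\le\frac{h_\sigma(\mu/2)}{c_0\phi(2\mu)}\le e^{-\mu^2}.
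\]
Suppose $k'\ge k/2$. The posterior probability that at least half of these events occur is at most $2^{k'}e^{-k'\mu^2/2}\le e^{-k\mu^2/8}$. If fewer occur, the squared loss exceeds $(k/4)(\mu/2)^2$. \qed

\subsection*{Proof of Lemma \ref{lem:evidence}}

Define $\tilde r$ like $r_\sigma$, but with $Z$ conditioned on $|Z|\le x$. Then $r_\sigma\ge\{1-Q(x)\}\tilde r$ and $\tilde r\ge c_0$. For $y\sim\mathrm N(0,1)$ we have $\E\tilde r=1$, so
\[
\E(1/\tilde r)=1+\E\{(\tilde r-1)^2/\tilde r\}\le1+c_0^{-1}\,\E|\tilde r-1|^{1+\delta}.
\]
The $L^{1+\delta}(\phi)$ norm of $\cosh(\theta y)e^{-\theta^2/2}-1$ is at most $2\theta^2e^{\delta\theta^2/2}$. For $|\theta|\le1$ this follows from its $L^2$ norm $\{\cosh(\theta^2)-1\}^{1/2}$, and for $|\theta|>1$ from the triangle inequality. As $|\theta|\le\sigma x\le t$, Minkowski's inequality bounds the norm of $\tilde r-1$ by $Ct^2e^{\delta t^2/2}V(x)$. Now use independence and Jensen's inequality $(\int L\,d\nu)^{-1}\le|\nu|^{-2}\int L^{-1}d\nu$. \qed

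\subsection*{Proof of Lemma \ref{lem:marg}}

For any mixture, $y,u>0$ and $0<\beta<1$,
\begin{align}
y\,\omega(y)m(y)&=\int_0^\infty\theta\gamma(\theta)\phi(y-\theta)(1-e^{-2\theta y})\,d\theta,\label{eq:A1}\\
\xi(y)m(y)&\le y\int_0^u\theta\gamma(\theta)\phi(y-\theta)(1-e^{-2\theta y})\,d\theta-\int_{|\theta|>u}\{\theta\gamma(\theta)\}'\phi(y-\theta)\,d\theta,\label{eq:A2}\\
m(y)&\le\phi(y)+y^2\phi\{(1-\beta)y\}\int_0^y\theta^2\gamma(\theta)\,d\theta+\gamma(\beta y).\label{eq:A3}
\end{align}
The first follows by symmetry. For the second, drop $-\theta^2$ on $|\theta|\le u$ and integrate by parts elsewhere; the boundary terms are negative. For the third, split at $|\theta|=\beta y$ and use $\cosh z\le1+z^2e^{|z|}/2$.

Parts (i) and (ii) are immediate for $|y|\le3$, by \eqref{eq:r} and $\xi(y)\le y^2$. For $y\ge3$ and $\sigma\le1$, the event $2\le Z\le3$ gives
\begin{equation}\label{eq:A4}
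m_\sigma(y)\ge c\phi(y-2\sigma)\ge c'(1+\sigma y)\phi(y-\sigma).
\end{equation}
Under (T2), $h_{\sigma'}(\theta)\le Kh_\sigma(\theta)$ for $|\theta|\ge\sigma$. So $m_{\sigma'}(y)\le\phi(y-\sigma)+Km_\sigma(y)$, and (i) follows. For (ii), take $\gamma=h_\sigma$ and $u=\sigma$ in \eqref{eq:A2}. The first term is at most $Cm_\sigma(y)$ by \eqref{eq:A4}. So is the second, because $z^2\phi(z)\le C\phi(z/2)$ and (D) imply $-xh'(x)\le Ch(x/2)\le C'h(x)$ for $x\ge1$.

Under (T1), every mixture satisfies
\begin{equation}\label{eq:A5}
\int_0^y\theta^2\gamma(\theta)\,d\theta\le Cy^3\gamma(y),\qquad\gamma(y/2)\le C\gamma(y)\qquad(y\ge1),
\end{equation}
because these inequalities are linear in $\gamma$ and hold for each $h_\sigma$ with $\sigma\le1$. Part (iii) now follows from \eqref{eq:A3} with $\beta=1/2$.

For the same reason, if $h$ has tail index $a\in(0,2)$, the asymptotic relations of Section 2 hold uniformly over mixtures. Restrict \eqref{eq:A1} to $|\theta-y|\le\sqrt y$, and take $u=\beta y$ in \eqref{eq:A2}. By \eqref{eq:A5} and $1-e^{-2\theta y}\le2\theta y$, the first term of \eqref{eq:A2} and the middle term of \eqref{eq:A3} are $o\{\gamma(y)\}$. The second term of \eqref{eq:A2} is at most $\{a+o(1)\}\gamma(\beta y)$. As $\beta<1$ is arbitrary, we get, uniformly as $y\to\infty$,
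\begin{equation}\label{eq:A6}
\omega m\ge\{1-o(1)\}\gamma,\qquad \xi m\le\{a+o(1)\}\gamma,\qquad m\le\phi+\{1+o(1)\}\gamma .
\end{equation}
This proves (iv) for $|y|$ above some $y_0$. For $|y|\le y_0$ we have $\xi_\sigma(y)\le y_0^2\,\omega_\sigma(y_0)$, which tends to zero with $\sigma$. \qed

\subsection*{Proof of Lemma \ref{lem:RB}}

Let $\zeta>0$ solve $r(\zeta)=2$. By \eqref{eq:r} and \eqref{eq:m}, $\zeta>1$ and $\gamma(\zeta)\le6\phi(\zeta)$. Use $\E(\theta^2\mid y)\le1+y^2$ for $|y|>\zeta$, and $r(y)\ge r(0)$ otherwise. With $\varepsilon\sim\mathrm N(0,1)$, this gives
\begin{equation}\label{eq:A7}
R\le C\zeta\phi(\zeta)+\frac1{r(0)}\int\theta^2\gamma(\theta)\,\PP(|\theta+\varepsilon|\le\zeta)\,d\theta
\le\frac2{r(0)}\int_0^\zeta\theta^2\gamma(\theta)\,d\theta+C\zeta^2\phi(\zeta).
\end{equation}
Restricting \eqref{eq:A1} to $[\zeta/2,\zeta]$ shows that $\omega(\zeta)\ge c\gamma(\zeta)/\phi(\zeta)$. Since $\omega$ increases,
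\begin{equation}\label{eq:A8}
B\ge c\,\zeta\phi(\zeta)\,\omega(\zeta)^2\ge c'\zeta\gamma(\zeta)^2/\phi(\zeta).
\end{equation}

(i) Lemma \ref{lem:marg}(iii) and $m(\zeta)=2\phi(\zeta)$ give $\gamma(\zeta)\asymp\phi(\zeta)$. By \eqref{eq:A5}, \eqref{eq:A7} and \eqref{eq:A8}, $R\le C\zeta^3\phi(\zeta)$ and $B\ge c\zeta\phi(\zeta)$. The first claim follows on separating the cases $\zeta\le t$ and $\zeta>t$.

For the second claim, it suffices to show that $R\le\{(2-a)^{-1}+o(1)\}\zeta^2B$ as $\zeta\to\infty$. By Karamata's theorem, $1-r(0)\le\int(1\wedge\theta^2)\gamma\le C\zeta^3\gamma(\zeta)\to0$. So \eqref{eq:A7} becomes
\[
R\le\{2+o(1)\}\,\zeta^3\gamma(\zeta)/(2-a).
\]
On $|y-\zeta|\le1$ we have $\gamma(y)\sim\gamma(\zeta)$, and \eqref{eq:A6} gives $\omega(y)\ge\{1-o(1)\}/(1+w)$ with $w=\phi(y)/\gamma(\zeta)$. The range of $w$ expands to $(0,\infty)$. Changing variables from $y$ to $w$,
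\[
B\ge\{2-o(1)\}\,\zeta\gamma(\zeta)\int_0^\infty\frac{dw}{(1+w)^2}=\{2-o(1)\}\,\zeta\gamma(\zeta),
\]
as required.

(ii) Put $\nu_k=\int\sigma^kd\nu$. If $a\ge4$, then $R\le c_0^{-1}\nu_2\,\E Z^2$. Also $B\ge\omega(0)^2$ and $\omega(0)\ge\E(\theta^2e^{-\theta^2/2})\ge c\nu_2$. Hence $R\le CB^{1/2}$.

Let $2\le a<4$. Then $\gamma(y)\asymp\nu_ay^{-1-a}$ for $y\ge1$, so $\nu_a\le C\zeta^{a+1}\phi(\zeta)$. By Jensen's inequality,
\[
\int_0^\zeta\theta^2\gamma(\theta)\,d\theta\le
\begin{cases}
C\nu_2\log(e\zeta^2/\nu_2)\le C'\zeta^4\{\zeta\phi(\zeta)\},&a=2,\\
C\nu_a^{2/a}\le C'\zeta^2\{\zeta\phi(\zeta)\}^{2/a},&2<a<4 .
\end{cases}
\]
By \eqref{eq:A7}, the final bounds also hold for $R$. They show too that the middle term of \eqref{eq:A3}, at $y=\zeta$ and $\beta=1/4$, is $o\{\phi(\zeta)\}$. For large $\zeta$ we thus have $\gamma(\zeta)\ge c\gamma(\zeta/4)\ge c'\phi(\zeta)$, and \eqref{eq:A8} gives $B\ge c\zeta\phi(\zeta)$. For bounded $\zeta$ the same bound follows from \eqref{eq:A8} and $\zeta^2\omega(\zeta)/2\ge\log\{r(\zeta)/r(0)\}\ge\log2$. Now separate the cases $\zeta\le t$ and $\zeta>t$. \qed

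\subsection*{Proof of Lemma \ref{lem:large}}

By (A2) and (D), $h(x/4)\le Ch(x)$ and $\PP(|Z|\le x)\le C(1+x)^{d-1}p(x)$ for $x\ge1/\bar\sigma$. Splitting at $|\theta|=\bar y/4$, we get for $\sigma>\sigma_0$
\begin{equation}\label{eq:A9}
m_\sigma(y)\le m_\sigma(y/2)\le C\phi(\bar y/4)\,\PP(\sigma|Z|\le\bar y)+h_\sigma(\bar y/4)\le C'h_\sigma(\bar y)\le3C'm_\sigma(y).
\end{equation}
By \eqref{eq:mgf} and Jensen's inequality, $\E(\kappa_jy_j^2\mid y,\sigma)\le C$. So $\E(\norm{\theta-\theta_0}^2\mid y,\sigma)\le Cn+2\norm\varepsilon^2$, and the quantity in the lemma is at most $Cn\{\E_{\theta_0}\Pi(\sigma>\sigma_0\mid y)\}^{1/2}$. It remains to show that this expectation is at most $Ce^{-cn}$ when $q/n$ is below a small constant.

For $\lambda\in(0,1)$, let $\mathcal E=\{\norm{y_{S^c}}^2\le(1+\lambda)(n-q)\}$ and $\lambda'=\{\lambda/(1+\lambda)\}^{1/2}$. We have $\int e^{-\lambda y^2/2}m_\sigma(y)\,dy=(1+\lambda)^{-1/2}r_{\lambda'\sigma}(0)$. Markov's inequality under $m_\sigma$ gives
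\[
\E_{\theta_0}\{L(\sigma)1_{\mathcal E}\}\le\{e^{\lambda^2}r_{\lambda'\sigma}(0)\}^{n-q}.
\]
By Lemma \ref{lem:spread}, $-\sigma\partial_\sigma\log r_\sigma(0)=\omega_\sigma(0)\ge c(\sigma^2\wedge1)$. Hence $r_{\lambda'\sigma}(0)\le(e\sigma/\sigma_0)^{-c\lambda\sigma_0^2}$ for $\sigma>\sigma_0$. For a small fixed $\lambda$, the last display is therefore at most $(e\sigma/\sigma_0)^{-c_1n}$ with $c_1>0$.

Fix $\sigma_1\le\sigma_0$ with $r_{\sigma_1}(0)\ge e^{-c_1/2}$. For $\sigma'\in[\sigma_1/2,\sigma_1]$ we have $L(\sigma')\ge e^{-c_1n/2}$. By \eqref{eq:A9}, (D) and \eqref{eq:m}, also $m_\sigma\le C(\sigma/\sigma_0)^dm_{\sigma'}$. Thus
\[
\E_{\theta_0}\{1_{\mathcal E}\,\Pi(\sigma>\sigma_0\mid y)\}\le C^{q+1}e^{-c_1n/2}\sup_{\sigma>\sigma_0}(\sigma/\sigma_0)^{dq-c_1n}\le Ce^{-cn}
\]
when $q/n$ is small. The chi-square bound $\PP_{\theta_0}(\mathcal E^c)\le e^{-cn}$ finishes the proof. \qed

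\end{document}
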